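\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calJ{\mathcal{J}}
\def\calK{\mathcal{K}}
\def\calS{\mathcal{S}}
\def\calZ{\mathcal{Z}}
\def\e{\varepsilon}
\def\p{\partial}
\def\bu{\bar u}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Rupture solutions in planar domains]{Rupture solutions and infinite multiplicity\\ for the MEMS equation in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$
\Delta u=\lambda u^{-p}\ \textrm{ in }\Omega,\qquad u=1\ \textrm{ on }\p\Omega,
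$$
where $p>1$ and $\Omega\subset\R^2$ is bounded and simply connected. For $p=2$ this is the basic model of an electrostatic MEMS device. We determine the global bifurcation diagram for an open and dense set of domains, with no symmetry or convexity assumption. The number of rupture solutions is finite and odd, and each of them vanishes at a single point. Each is the end point of a curve of regular solutions, along which $\lambda$ oscillates at a rate that does not depend on the domain. There are infinitely many regular solutions precisely at the values of $\lambda$ that carry a rupture solution.

For every smooth, centrally symmetric domain of positive curvature we prove, without genericity, that the branch of minimal solutions continues into one such curve.
\end{abstract}

\maketitle

\section{Introduction and Main results}

The subject of this paper is the boundary value problem
\begin{equation}\label{P}
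\begin{cases}
\Delta u=\lambda u^{-p},\quad u\ge0 & \textrm{in}\ \Omega,\\
u=1 & \textrm{on}\ \p\Omega,
\end{cases}
\end{equation}
where $p>1$, $\lambda\ge0$, and $\Omega$ belongs to the class $\calD$ of bounded, simply connected $C^2$ domains of $\R^2$. A neighborhood of $\Omega$ in $\calD$ consists of the domains $\Omega_k=(\mathrm{id}+k)(\Omega)$ with $k$ small in $C^2(\R^2;\R^2)$. Throughout,
$$
\alpha=\frac2{p+1},\qquad \omega=\alpha\sqrt p,\qquad \nu=\frac54,\qquad\textrm{so that}\quad \omega^2+(1-\alpha)^2=1 .
$$

For $p=2$, problem \eqref{P} describes a Micro-Electromechanical System (MEMS) in which a membrane of shape $\Omega$ is attracted by a rigid plate. The unknown $u$ is the gap between the two, and $\lambda$ measures the applied voltage. We refer to \cite{EGG10,LW17,PB03} for the model.

In a ball, \eqref{P} reduces to an ODE which has been understood since \cite{JL73}. In low dimensions the solutions form a curve that oscillates around a value $\bar\lambda$ and converges to a solution vanishing at the center. For $\lambda=\bar\lambda$ there are infinitely many positive solutions. Ghergu and Miyamoto \cite{GM20} obtained this picture, and the uniqueness of the radial single point rupture solution, for general nonlinearities and a class of radial quasilinear operators which contains the Laplacian in dimensions $N\geq3$. For the disc, the oscillation was computed asymptotically in \cite{LW11}.

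Whether the same diagram describes a membrane of general shape is a basic question of the subject; see the introduction of \cite{EG08}. Guo and Wei \cite{GW08} obtained infinitely many turning points in suitably symmetric planar domains. Esposito and Ghoussoub \cite{EG08} found, in general domains, a curve with infinitely many turning or bifurcation points; see also \cite{GLWZ11}. These works follow Dancer \cite{D00} and show that the Morse index is unbounded along a branch. This does not imply that $\lambda$ converges along the branch, or that any one value of $\lambda$ carries many solutions. As for rupture solutions, D\'avila, Wang and Wei \cite{DWW16} proved the sharp H\"older estimate, the discreteness of the rupture set in the plane, and the existence of a rupture solution in convex domains. See \cite{WZ24} for the rupture set in higher dimensions, \cite{LZ23,LZ26} for local expansions, and \cite{DW12} for a model with fringing field. We know of no earlier result that counts the rupture solutions, or gives infinitely many solutions for one value of $\lambda$, in a simply connected planar domain other than the disc.

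As in \cite{DWW16,WZ24}, we work with H\"older continuous stationary solutions. For an open set $D\subset\R^2$, let $\calS_\lambda(D)$ be the set of nonnegative $u\in C^{\alpha}_{loc}(D)\cap H^1_{loc}(D)$ such that $\lambda u^{-p}\in L^1_{loc}(D)$ (no condition if $\lambda=0$), $\Delta u=\lambda u^{-p}$ in $\{u>0\}$, and
\begin{equation}\label{stat}
\Div T=0\ \textrm{ in distributions},\qquad T=\nabla u\otimes\nabla u-\Big(\frac{|\nabla u|^2}{2}-\frac{\lambda u^{1-p}}{p-1}\Big)I .
\end{equation}
A solution of \eqref{P} is a pair $(\lambda,u)$ with $u\in\calS_\lambda(\Omega)\cap C(\bar\Omega)$ and $u=1$ on $\p\Omega$. It is \emph{regular} if $u>0$, in which case \eqref{stat} is automatic, and it is a \emph{rupture solution} otherwise. We denote by $\calK(\Omega)\subset\R\times C(\bar\Omega)$ the set of all solutions. We shall see that it is closed, so every uniform limit of regular solutions belongs to it.

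We say that the regular solutions \emph{spiral into} a rupture solution $(\bar\lambda,\bu)$ if a neighborhood of $(\bar\lambda,\bu)$ in $\calK(\Omega)$ is an arc $\{(\lambda(\tau),u_\tau):0\le\tau<\tau_0\}$ with $\min u_\tau=\tau$, which is smooth for $\tau>0$ and satisfies
\begin{equation}\label{spiral}
\lambda'(\tau)=A\cos(\sqrt p\,\log\tau+\vartheta)+o(1)\quad\textrm{as}\ \tau\to0
\end{equation}
for some $A>0$ and $\vartheta\in\R$. Our main result is the following.

\begin{theorem}\label{THA}
Let $p>1$. For all $\Omega$ in an open and dense subset of $\calD$ we have:
\begin{enumerate}
\item[(i)] The number of rupture solutions $(\bar\lambda_i,\bu_i)$ of \eqref{P} is finite and odd. Each $\bu_i$ vanishes at exactly one point.
\item[(ii)] $\calK(\Omega)$ is a compact one-dimensional manifold whose boundary consists of $(0,1)$ and the rupture solutions. Thus one arc joins $(0,1)$ to a rupture solution, the other rupture solutions are joined in pairs, and the rest of $\calK(\Omega)$ consists of finitely many closed curves.
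\item[(iii)] The regular solutions spiral into each $(\bar\lambda_i,\bu_i)$.
\item[(iv)] Problem \eqref{P} has infinitely many regular solutions if and only if $\lambda$ is one of the values $\bar\lambda_i$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
Integration of \eqref{spiral} gives
$$
\lambda(\tau)=\bar\lambda+\frac{A\tau}{\sqrt{p+1}}\cos\big(\sqrt p\,\log\tau+\vartheta-\arctan\sqrt p\big)+o(\tau).
$$
Hence the arc has infinitely many turning points. It crosses $\lambda=\bar\lambda$ at a sequence $\tau_n\downarrow0$ with $\tau_{n+1}/\tau_n\to e^{-\pi/\sqrt p}$, whatever the domain.
\end{remark}

For a large explicit class of domains, which need not have an axis of symmetry, no genericity is required.

\begin{theorem}\label{THB}
Let $p>1$, and let $\Omega=-\Omega$ be a smooth convex domain whose boundary has positive curvature. Then the component of $\calK(\Omega)$ containing $(0,1)$ is an arc $\{(\lambda(\tau),u_\tau):0\le\tau\le1\}$ with $u_\tau(0)=\min u_\tau=\tau$. Its end point $(\bar\lambda,\bu)$ at $\tau=0$ is a single point rupture solution, into which the regular solutions spiral. In particular, \eqref{P} has infinitely many regular solutions for $\lambda=\bar\lambda$.
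\end{theorem}

On the way we obtain some facts that hold in every domain. Let $\lambda^*$ be the pull-in value, that is, the supremum of the $\lambda$ for which a regular solution exists.

\begin{theorem}\label{THC}
Let $p>1$ and $\Omega\in\calD$.
\begin{enumerate}
\item[(i)] $\calK(\Omega)$ is compact. A rupture solution has finitely many zeros, and at each zero $\xi$,
$$
u(x)=\lambda^{1/(p+1)}\big(|x-\xi|/\alpha\big)^{\alpha}+O(|x-\xi|^{\nu}).
$$
\item[(ii)] The closure of the continuum of regular solutions issuing from $(0,1)$ contains a rupture solution.
\item[(iii)] Problem \eqref{P} has exactly one solution for small $\lambda$, and exactly two solutions for $\lambda<\lambda^*$ close to $\lambda^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) proves Conjectures 2 and 3 of \cite{EG08} for simply connected planar domains and constant permittivity. Conjecture 2 was proved there for strictly convex or symmetric planar domains. We do not know whether infinite multiplicity holds for every $\Omega\in\calD$, or whether the rupture solution is unique when $\Omega$ is convex.
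\end{remark}

Let us indicate the ideas. The intersection number used in \cite{GM20} is not available here. We start instead from a Liouville theorem: every entire solution with finite $C^\alpha$ seminorm is radial. Guo and Wei \cite{GW07} studied radial symmetry under assumptions on the expansion at infinity. Here the expansion is derived, and \eqref{stat} removes the one term that would stop the moving plane method. The Liouville theorem allows us to parametrize \emph{all} solutions near a rupture point by their minimum $a\geq0$, their minimum point, and the Fourier modes of order at least two of their trace on a small circle. This uses weighted spaces, as in \cite{CHS84,DD07}, but the estimates must be uniform and differentiable in $a$ as $a\to0$. Matching with the exterior problem shows that solutions with $m$ ruptures are zeros of a Fredholm map of index $1-m$, to which we apply transversality with respect to the domain \cite{H05,ST79}. Green's formula then shows that the amplitude $A$ in \eqref{spiral} cannot vanish.

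For Theorem \ref{THB} we take as coordinates the function $\frac12|\nabla u|^2+\frac{\lambda}{p-1}u^{1-p}$ and the direction of $\nabla u$. In these coordinates Wirtinger's inequality replaces the reflections on which earlier parametrization results, such as \cite{HK94}, rely.

Section 2 contains examples. Compactness is proved in Section 3, and the Liouville theorem and Theorem \ref{THC} in Section 4. Section 5 describes the solutions near a rupture point. Theorems \ref{THA} and \ref{THB} are proved in Sections 6 and 7. We write $(r,\theta)$ for polar coordinates and $B=B_1(0)$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Examples}

\subsection{Example 1} In the physical case $p=2$, a rupture solution behaves at each zero like $(9\lambda/4)^{1/3}|x-\xi|^{2/3}$. For the domains of Theorems \ref{THA} and \ref{THB}, the minimal gaps of successive solutions at $\lambda=\bar\lambda$ along a spiral decrease by the asymptotic factor $e^{-\pi/\sqrt2}\approx0.108$.

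\subsection{Example 2} The convex domain with support function $1+\e(\cos2\theta+\sin4\theta)$, $0<\e<1/18$, has no axis of symmetry. It is covered by Theorem \ref{THB}.

\subsection{Example 3} In an annulus, with $p=2$, there are two radial solutions for every small $\lambda>0$, see \cite{FZ05}. Hence simple connectivity cannot be dropped from Theorem \ref{THC}~(iii).

\section{Compactness}

A function $u\in\calS_\lambda(D)$ is subharmonic, being nonnegative, continuous, and subharmonic where it is positive. So $\Delta u$ is a nonnegative measure, $u\Delta u=\lambda u^{1-p}$, and
\begin{equation}\label{cacc}
\int_{B_r}|\nabla u|^2\le C\sup_{B_{2r}}u^2,\qquad \int_{B_r}\lambda u^{-p}\le\Delta u(B_r)\le C\sup_{B_{2r}}u .
\end{equation}
If $\lambda=0$, then \eqref{stat} says that $\mathcal Q=(u_{x_1}-iu_{x_2})^2$ is holomorphic. In that case \eqref{cacc} gives
\begin{equation}\label{grad}
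|\nabla u(x)|\le Cr^{-1}\sup_{B_r(x)}u\qquad\textrm{if}\ B_r(x)\subset D.
\end{equation}
The next two lemmas adapt arguments of \cite{DWW16} to rupture solutions and to the boundary.

\begin{lemma}\label{Lclosed}
Let $u_n\in\calS_{\lambda_n}(D)$ be bounded in $C^\alpha_{loc}(D)$, and suppose that $\lambda_n\to\lambda$ and $u_n\to u$ locally uniformly. Then $u\in\calS_\lambda(D)$, $u_n\to u$ in $H^1_{loc}$, and $\lambda_nu_n^{1-p}\to\lambda u^{1-p}$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
The convergence is smooth in $\{u>0\}$. By \eqref{cacc} the measures $\Delta u_n$ are locally bounded, and Fatou's lemma gives $\lambda u^{-p}\in L^1_{loc}$. For a compact set $K$, $\delta>0$ and large $n$,
$$
\int_{K\cap\{u<\delta\}}\lambda_nu_n^{1-p}\le2\delta\,\Delta u_n(K)\le C\delta ,
$$
which yields the convergence in $L^1_{loc}$. For $\eta\in C_c^\infty(D)$,
$$
\int\eta|\nabla(u_n-u)|^2=-\int\eta(u_n-u)\,d(\Delta u_n-\Delta u)+\frac12\int(u_n-u)^2\Delta\eta\to0 .
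$$
Hence \eqref{stat} passes to the limit.
\end{proof}

Solutions of \eqref{P} satisfy $u\le1$, and we extend them by $1$ outside $\Omega$. They are of class $W^{2,q}$ near $\p\Omega$ for every $q<\infty$. Testing with the first Dirichlet eigenfunction gives $\lambda\le\lambda_1(\Omega)$.

\begin{lemma}\label{Lholder}
If $\Omega_n\to\Omega$ in $\calD$ and $(\lambda_n,u_n)\in\calK(\Omega_n)$, then the seminorms $L_n=[u_n]_{C^\alpha(\R^2)}$ are bounded.
\end{lemma}

\begin{proof}
Suppose that $L_n\to\infty$. Choose $x_n,y_n\in\bar\Omega_n$ at distance $r_n>0$ with $|u_n(x_n)-u_n(y_n)|\ge\frac12L_nr_n^\alpha$. Then $r_n\to0$. The functions $\tilde u_n(z)=u_n(x_n+r_nz)/(L_nr_n^\alpha)$ have seminorm $1$ and oscillation at least $\frac12$ on $\bar B$. They solve the equation with parameter $\lambda_nL_n^{-p-1}\to0$, and their boundary values are constants $M_n\ge\frac12$. Along a subsequence the rescaled domains converge to $D$, the plane or a half-plane, and $\tilde u_n-\tilde u_n(0)$ converges to a nonconstant function of growth $O(|z|^\alpha)$, which is constant outside $D$.

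If $\tilde u_n(0)\to\infty$, this limit is harmonic in $D$. Liouville's theorem, after an odd reflection if $D$ is a half-plane, shows that it is constant, a contradiction.

Otherwise we may assume that $\tilde u_n\to\tilde u\in\calS_0(D)$. If $D=\R^2$, then \eqref{grad} with $r\to\infty$ shows that $\tilde u$ is constant. Let $D$ be a half-plane, say with horizontal boundary. Then $0\le\tilde u\le M=\lim M_n\in[\frac12,\infty)$ and $\tilde u=M$ on $\p D$. By the H\"older bound, $\tilde u$ is positive, hence harmonic, in a strip along $\p D$. So $\mathcal Q$ is bounded near $\p D$ and real on $\p D$. By \eqref{grad}, $|\mathcal Q|\le CM^2\operatorname{dist}(\cdot,\p D)^{-2}$. Schwarz reflection and Liouville's theorem give $\mathcal Q=0$, again a contradiction.
\end{proof}

\begin{proposition}\label{Pcomp}
If $\Omega_n\to\Omega$ in $\calD$ and $(\lambda_n,u_n)\in\calK(\Omega_n)$, then a subsequence converges uniformly to an element of $\calK(\Omega)$. The only element of $\calK(\Omega)$ with $\lambda=0$ is $(0,1)$.
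\end{proposition}

\begin{proof}
The first statement follows from the two lemmas. Let $(0,u)\in\calK(\Omega)$, and let $\Phi:B\to\Omega$ be a Riemann map, which is $C^1$ up to the boundary. On $\p\Omega$ the gradient of $u$ is normal, and so is $z\Phi'(z)$ for $|z|=1$. Thus the holomorphic function $z^2\Phi'(z)^2\mathcal Q(\Phi(z))$ is real on $\p B$. It vanishes at $0$, so it vanishes identically, and $u=1$.
\end{proof}

By the implicit function theorem, $\calK(\Omega)$ is near $(0,1)$ an arc parametrized by $\lambda\geq0$.

\section{Entire solutions}

In Sections 4 and 5 we take $\lambda=1$. For $a>0$ let $U_a$ be the radial solution of $\Delta U=U^{-p}$ in $\R^2$ with $U_a(0)=a$, and let $U_0=(r/\alpha)^\alpha$. We put
$$
\e=a^{1/\alpha},\qquad V_a=pU_a^{-p-1},\qquad Z_a=\p_aU_a\quad(a>0).
$$
Then $U_a(r)=aU_1(r/\e)$ for $a>0$, and $V_0=\omega^2r^{-2}$.

\begin{lemma}\label{Lrad}
Uniformly in $a\geq0$ and $r>0$ we have:
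\begin{enumerate}
\item[(i)] $U_a\asymp(\e+r)^\alpha$, $U_a'\asymp r(\e+r)^{\alpha-2}$, and $r^2V_a=\omega^2+O(ar^{-\alpha})$.
\item[(ii)] For $a>0$, $|Z_a|\le C$ and $Z_a=\RE\big(c_1a^{-i\sqrt p}r^{i\omega}\big)+O(ar^{-\alpha})$, with a constant $c_1\in\mathbb C\setminus\{0\}$.
\item[(iii)] $r^2V_a\le\frac94$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $a=0$ is explicit, and by scaling we may take $a=1$. With $t=\log r$, the function $w=r^{-\alpha}U_1$ solves $\ddot w+2\alpha\dot w+\alpha^2w=w^{-p}$. The energy $\frac12\dot w^2+\frac{\alpha^2}2w^2+\frac{w^{1-p}}{p-1}$ is proper and decreasing, so $w$ tends to the equilibrium $\alpha^{-\alpha}$. This is a focus with eigenvalues $-\alpha\pm i\omega$. Therefore $(w-\alpha^{-\alpha},\dot w)$ equals a nonzero solution of the linearized system up to $O(e^{-2\alpha t})$. Since $U_1'>0$, $U_1''(0)=\frac12$ and $Z_1=-r^\alpha\dot w/\alpha$, we obtain (i) and (ii).

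For (iii), let $y=r^2V_1$ and $S=(p+1)rU_1'/U_1>0$. Then
$$
\dot y=y(2-S),\qquad \dot S=\frac{p+1}{p}\,y-\frac{S^2}{p+1}.
$$
Let $Y(S)=\frac9{16}S(4-S)$ for $S\le2$ and $Y(S)=\frac94$ for $S\ge2$. As $t\to-\infty$ we have $S\to0$ and $y/S\to\frac{2p}{p+1}<\frac94$, so the orbit starts in $\{y\le Y(S)\}$. This region is forward invariant. Indeed, $\dot y\le0$ for $S\ge2$. On the curve $y=Y(S)$ with $S\le2$ we have $\frac9{16}S^2\le y$, and so
$$
\frac d{dt}\big(y-Y(S)\big)=(2-S)\Big(y-\frac98\dot S\Big)\le(2-S)\,y\Big(\frac2{p+1}-\frac{p+9}{8p}\Big)\le0 ,
$$
because $(p+1)(p+9)-16p=(p-3)^2$.
\end{proof}

If $u\in\calS_1(D)$, $\bar B_r\subset D$ and $u>0$ on $\p B_r$, then \eqref{stat} implies that the total force on $B_r$ vanishes:
\begin{equation}\label{force}
\int_{\p B_r}T\,\frac xr\,ds=0 .
\end{equation}
Homogeneous planar solutions can be classified by period estimates, see \cite{A03,CMV89,LZ23}. We give a short direct proof of what we need, which includes the isochronous case $p=3$.

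\begin{lemma}\label{Lhom}
The only function in $\calS_1(\R^2)$ that is homogeneous of degree $\alpha$ is $U_0$.
\end{lemma}

\begin{proof}
Let $u=r^\alpha w(\theta)$. Where $w>0$ we have $w''+\alpha^2w=w^{-p}$, and $E=\frac12(w'^2+\alpha^2w^2)+\frac{w^{1-p}}{p-1}$ is locally constant. Since $p>1$, it follows that $w>0$ on the whole circle. The function $\zeta=w^{1/\alpha}$ satisfies $\zeta\zeta''+(\alpha-1)\zeta'^2+\alpha\zeta^2=1/\alpha$. Differentiating this we find
\begin{equation}\label{zeta}
\zeta''+\zeta=K\zeta^{1-2\alpha}
\end{equation}
for a constant $K$, which is positive by integration over the circle.

Suppose that $\zeta$ is not constant. By \eqref{zeta}, $\phi=(\zeta^2)'$ solves
$$
\phi''+\big(4-(4-2\alpha)K\zeta^{-2\alpha}\big)\phi=0 .
$$
By Sturm comparison its zeros are simple and more than $\pi/2$ apart. Hence there are exactly two of them on the circle. As $\zeta$ is even about each critical point, we may assume that $\zeta$ is even and strictly decreasing on $(0,\pi)$. If $\alpha\ne\frac12$, this gives $\int\zeta^{1-2\alpha}\cos\theta\,d\theta\ne0$, which contradicts \eqref{zeta}. If $\alpha=\frac12$, then $\zeta=K+K'\cos\theta$ with $K'>0$. On $\p B$ we have $Tx=(E-w'^2)e_r+\alpha ww'e_\theta$, so the first component of the integral in \eqref{force} equals
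$$
-\int_0^{2\pi}\Big(w'^2\cos\theta+\frac12ww'\sin\theta\Big)d\theta=\int_0^{2\pi}\frac{KK'\sin^2\theta}{4\zeta}\,d\theta>0 .
$$
This is again a contradiction.
\end{proof}

\begin{lemma}\label{Lasym}
Let $u\in\calS_1(D)$.
\begin{enumerate}
\item[(i)] Every zero $\xi$ of $u$ is isolated, and $u(\xi+x)=U_0(x)+O(r^\nu)$ as $r\to0$.
\item[(ii)] Let $D=\R^2$ and $[u]_{C^\alpha(\R^2)}<\infty$. Then $u=U_0+O(r^\beta)$ as $r\to\infty$ for every $\beta>0$. If $u$ has a zero, then $u$ is a translate of $U_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1}: the leading term. We use the monotonicity formula of \cite{DWW16}. Put
$$
E(r)=r^{-2\alpha}\int_{B_r}\Big(\frac{|\nabla u|^2}2-\frac{u^{1-p}}{p-1}\Big)-\frac\alpha2\,r^{-2\alpha-1}\int_{\p B_r}u^2 .
$$
For almost every $r$, the relations $u\Delta u=u^{1-p}$ and \eqref{stat} give
$$
\int_{B_r}\big(|\nabla u|^2+u^{1-p}\big)=\int_{\p B_r}uu_r,\qquad \frac2{p-1}\int_{B_r}u^{1-p}=r\int_{\p B_r}Te_r\cdot e_r .
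$$
Together they yield $E'(r)=r^{-2\alpha}\int_{\p B_r}(u_r-\alpha u/r)^2$.

Consider $R^{-\alpha}u(Rx)$ as $R\to0$ if $u(0)=0$, and as $R\to\infty$ in case (ii). By Lemma \ref{Lclosed}, these functions converge along subsequences, and so does $E$. Since $E$ is monotone, it is constant for each limit. So each limit is homogeneous and equals $U_0$ by Lemma \ref{Lhom}. Hence $u/U_0\to1$, and zeros are isolated. If $u$ is as in (ii) and $u(0)=0$, then $E(0+)=E(\infty)$, so $u$ is homogeneous and $u=U_0$.

\underline{Step 2}: the rate. Write $u=r^\alpha(\alpha^{-\alpha}+\phi(t,\theta))$ with $t=\log r$. Then $\phi\to0$ as $t\to-\infty$ in case (i), and as $t\to+\infty$ in case (ii). The equation and \eqref{force} become
\begin{equation}\label{cyl}
\begin{gathered}
\phi_{tt}+2\alpha\phi_t+\phi_{\theta\theta}+2\alpha\phi=O(\phi^2),\\
\int_0^{2\pi}(\phi_t+\phi)e^{i\theta}d\theta=O\Big(\sup_\theta\,(\phi^2+|\nabla\phi|^2)\Big).
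\end{gathered}
\end{equation}
For the second relation, note that the linearization of \eqref{force} at $U_0$ in a direction $\varphi$ is $r\int(U_0'\varphi_r-U_0''\varphi)e_r\,d\theta$.

Consider \eqref{cyl} with zero right-hand sides. The exponents of the Fourier mode $j$ are
$$
-\alpha\pm i\omega\ \ (j=0),\qquad -1,\ 1-2\alpha\ \ (j=1),\qquad -\alpha\pm\gamma_j\ \ (j\ge2),
$$
where $\gamma_j=\sqrt{j^2-\omega^2}>\sqrt3$. The second relation excludes the exponent $1-2\alpha$. Therefore a solution bounded by $1$ on a half-cylinder is bounded by $C_0e^{-\gamma|t|}$, where $\gamma=\alpha$ on $\{t>0\}$, $\gamma=\gamma_2-\alpha$ on $\{t<0\}$, and $C_0$ depends only on $p$.

Given $0<\gamma'<\gamma$, fix $\ell$ with $C_0e^{-\gamma\ell}<e^{-\gamma'\ell}$. Let $N(s)$ be the supremum of $|\phi|$ over $|t|\ge s$ on the half-cylinder under consideration. We claim that $|\phi|\le e^{-\gamma'\ell}N(s)$ on the circle $|t|=s+\ell$ for all large $s$. If this failed along $s_n\to\infty$, the translates of $\phi/N(s_n)$ would converge in $C^1_{loc}$ to a solution of the linear system which violates the bound above. Thus $N(s+\ell)\le e^{-\gamma'\ell}N(s)$, and $\phi=O(e^{-\gamma'|t|})$. Since $\nu<\gamma_2$, both statements follow.
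\end{proof}

\begin{theorem}\label{TL}
If $u\in\calS_1(\R^2)$ and $[u]_{C^\alpha(\R^2)}<\infty$, then $u=U_a(\,\cdot-\xi)$ for some $a\ge0$ and $\xi\in\R^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lasym} we may assume that $u>0$. We use moving planes \cite{GNN79}. Choose $0<\beta<\beta'<1-\alpha$ and $0<\kappa<1$ with $\beta'^2+\omega^2<\kappa^2$. The function $h=r^{\beta'}\cos\kappa\theta$ is positive in $\{x_1>0\}$. Since $r^2pu^{-p-1}\to\omega^2$, there is $R$ such that $\Delta h+pu^{-p-1}h<0$ for $x_1>0$, $r\ge R$.

For $\mu>0$ let $w_\mu(x)=u(x)-u(2\mu-x_1,x_2)$ in $\{x_1\ge\mu\}$. By Lemma \ref{Lasym}, $w_\mu=O(r^\beta)$, so $w_\mu/h\to0$ at infinity. Where $w_\mu<0$ we have $\Delta w_\mu+cw_\mu=0$ with $0<c\le pu^{-p-1}$. Hence, if $w_\mu$ is negative somewhere, then $w_\mu/h$ attains a negative minimum at an interior point $x_\mu$, and $|x_\mu|<R$. In particular $w_\mu\ge0$ for $\mu\ge R$.

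Let $\mu_0$ be the infimum of the $\mu>0$ such that $w_{\mu'}\ge0$ for all $\mu'\ge\mu$. If $\mu_0>0$, then points $x_\mu$ with $\mu\uparrow\mu_0$ accumulate at a point where $w_{\mu_0}$ and its gradient vanish. The strong maximum principle and Hopf's lemma give $w_{\mu_0}\equiv0$. The same argument applies from the opposite side. If both planes reach the origin, then $u$ is even in $x_1$. So $u$ has an axis of symmetry in every direction. All these axes pass through the barycenter of the bounded set $\{u<\min u+1\}$, and $u$ is radial about this point.
\end{proof}

\begin{corollary}\label{Cprof}
For all $M,R,\delta>0$ there is $r_0>0$ with the following property. If $u\in\calS_1(B_R)$, $[u]_{C^\alpha(B_R)}\le M$ and $a=u(0)=\min u\le r_0$, then $|u-U_a|\le\delta U_a$ in $B_{r_0}$.
\end{corollary}

\begin{proof}
Otherwise the inequality fails for functions $u_n$ at points $x_n\to0$, with $a_n\to0$. Let $s_n=|x_n|+a_n^{1/\alpha}$. Along a subsequence $x_n/s_n\to x$ and $a_ns_n^{-\alpha}\to a$, and $s_n^{-\alpha}u_n(s_n\,\cdot)$ converges to an entire solution with minimum $a$ at the origin. By Theorem \ref{TL} the limit is $U_a$. Since $|x|+a^{1/\alpha}=1$, we have $U_a(x)>0$. Hence $u_n(x_n)/U_{a_n}(x_n)\to1$, a contradiction.
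\end{proof}

\begin{proof}[Proof of Theorem \ref{THC}]
Part (i) follows from Proposition \ref{Pcomp} and from Lemma \ref{Lasym}, applied to $\lambda^{-1/(p+1)}u$. In particular, rupture solutions solve the equation in distributions. By Leray--Schauder continuation \cite{R71}, the continuum of regular solutions issuing from $(0,1)$ is not compact. Since $\calK(\Omega)$ is compact, (ii) follows. Uniqueness for small $\lambda$ follows from Proposition \ref{Pcomp} and the sentence after it.

In dimension two there is a regular solution $u^*$ at $\lambda^*$, whose linearized operator has a positive Dirichlet eigenfunction $\phi_1$ with eigenvalue zero. Near $(\lambda^*,u^*)$ there are exactly two solutions for each $\lambda<\lambda^*$ close to $\lambda^*$; see \cite{CR75,MP80,EGG10}. For any $(\lambda^*,u)\in\calK(\Omega)$, testing with $\phi_1$ gives
$$
\int_\Omega\big(u^{-p}-(u^*)^{-p}+p(u^*)^{-p-1}(u-u^*)\big)\phi_1=0 ,
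$$
so $u=u^*$ by strict convexity. By compactness, all solutions with $\lambda$ near $\lambda^*$ are near $u^*$.
\end{proof}

\section{Solutions near a rupture point}

Let $\Pi$ be the projection onto the Fourier modes $|j|\ge2$ on $\p B$, let $X=\Pi H^{3/2}(\p B)$, and let $\mathcal A=B\setminus\bar B_{1/2}$. For $a\in[0,1]$ and $\mu\in\{\nu,\nu-\alpha\}$ we use the weight
$$
w_\mu=r^\nu(\e+r)^{\mu-\nu}\asymp\min\{r^\mu,\e^{\mu-\nu}r^\nu\},
$$
which is $r^\mu$ when $a=0$. All constants in this section are independent of $a$.

\begin{lemma}\label{Llin}
There is $\delta_1>0$ with the following property. Let $|q|\le\delta_1r^{-2}$, $|f|\le Mr^{-2}w_\mu$ and $g\in X$. Then the problem
\begin{equation}\label{lin}
\Delta\varphi+(V_a+q)\varphi=f\ \textrm{ in }B\setminus\{0\},\qquad \Pi\varphi=g\ \textrm{ on }\p B
\end{equation}
has exactly one solution $\varphi\in H^2_{loc}(\bar B\setminus\{0\})$ with $\varphi=O(w_\mu)$. It satisfies
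$$
\sup|\varphi|/w_\mu+\|\varphi\|_{H^2(\mathcal A)}\le C(M+\|g\|).
$$
\end{lemma}

\begin{proof}
By a Neumann series it is enough to treat $q=0$. The modes $0$ and $\pm1$ are solved outwards from the origin. Their homogeneous solutions behave like $1$, $\log r$, $r^{\pm1}$ if $a>0$, and like $r^{\pm i\omega}$, $r^{\pm(1-\alpha)}$ if $a=0$. None of these is $O(w_\mu)$, since $\nu>1$ and $\mu>1-\alpha$. This gives uniqueness for these modes.

For the mode $0$, the equation in $t=\log r$ is $\ddot\varphi_0+y\varphi_0=r^2f_0$ with $y=r^2V_a$. By Lemma \ref{Lrad}, $y$ tends exponentially to $0$ as $t-\log\e\to-\infty$ and to $\omega^2$ as $t-\log\e\to+\infty$. Hence the fundamental solution satisfies $|K(t,s)|\le C(1+t-s)$ for $s\le t$. Since $w_\mu/r^\mu$ is nondecreasing, $\varphi_0=\int_{-\infty}^tK(t,s)e^{2s}f_0\,ds$ is bounded by $CMw_\mu$.

For the modes $\pm1$, the function $U_a'$ is a homogeneous solution, and we take
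$$
\varphi_1(r)=U_a'(r)\int_0^r\frac{1}{sU_a'(s)^2}\int_0^s\tau U_a'(\tau)f_1(\tau)\,d\tau\,ds .
$$
By Lemma \ref{Lrad}~(i) and $\mu>1-\alpha$, the inner integral is at most $CMs^{\nu+1}(\e+s)^{\alpha-2+\mu-\nu}$. Since $\nu>1$, the outer one is at most $CMr^{\nu-1}(\e+r)^{2-\alpha+\mu-\nu}$. Thus $|\varphi_1|\le CMw_\mu$.

On the modes $|j|\ge2$ the operator $-\Delta-V_a$ is coercive, by Lemma \ref{Lrad}~(iii). We solve the problem for these modes on $\{r_1<r<1\}$ with zero data at $r=r_1$. Where it is positive, the norm $n(r)$ of the solution in $L^2(d\theta)$ satisfies
$$
r^2n''+rn'-\tfrac74\,n\ge-CMw_\mu .
$$
As $\mu^2\le\nu^2<\frac74$, multiples of $r^\mu$ and of $\e^{\mu-\nu}r^\nu$ are barriers. Hence $n\le C(M+\|g\|)w_\mu$. We let $r_1\to0$, and obtain the pointwise and $H^2$ bounds from elliptic estimates on dyadic annuli. Uniqueness for these modes follows from the maximum principle for each Fourier coefficient.
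\end{proof}

For a positive function $W$ we write $L_W=\Delta+pW^{-p-1}$.

\begin{proposition}\label{Ploc}
There is $\delta>0$ such that, for $a\in[0,1]$ and $g\in X$ with $\|g\|<\delta$, there exists $W=W(a,g)\in\calS_1(B)\cap H^2(\mathcal A)$ with $\Pi W=g$ on $\p B$ and the following properties.
\begin{enumerate}
\item[(i)] $|W-U_a|\le C\|g\|r^\nu$ and $W-a\ge\frac12(U_a-a)$.
\item[(ii)] Let $u\in\calS_1(B_2)$, $u(0)=a=\min_Bu$, $|u-U_a|\le\delta U_a$ in $B$, and $\Pi u=g$ on $\p B$. Then $u=W(a,g)$ in $B$.
\item[(iii)] As a map into $H^2(\mathcal A)\cap C(\bar B)$, $W$ is smooth for $a>0$, and $W(0,\cdot)$ is smooth. Both $W$ and $D_gW$ are continuous up to $a=0$. The function $D_gW\dot g$ is the unique solution of $L_W\eta=0$, $\Pi\eta=\dot g$ on $\p B$, with $\eta=O(r^\nu)$.
\item[(iv)] There is a complex solution $\calZ=c_1r^{i\omega}+O(r^{\nu-\alpha})$ of $L_{W(0,g)}\calZ=0$ in $B\setminus\{0\}$, with $\Pi\calZ=0$ on $\p B$, such that
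$$
\p_aW(a,g')-\RE\big(a^{-i\sqrt p}\calZ\big)\to0\quad\textrm{in}\ H^2(\mathcal A)\quad\textrm{as}\ (a,g')\to(0,g).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We look for $W=U_a+\varphi$ with $\|\varphi\|_*=\sup|\varphi|/r^\nu$ small. The equation is
$$
\Delta\varphi+V_a\varphi=N(\varphi):=(U_a+\varphi)^{-p}-U_a^{-p}+V_a\varphi .
$$
Since $|\varphi|/U_a\le C\|\varphi\|_*$, we have $|N(\varphi)-N(\varphi')|\le Cr^{-2}(\|\varphi\|_*+\|\varphi'\|_*)|\varphi-\varphi'|$. Lemma \ref{Llin} with $\mu=\nu$ and the contraction principle give a locally unique solution, with $\|\varphi\|_*\le C\|g\|$.

If $a>0$, the singularity at the origin is removable, and $\varphi$ vanishes there to second order. Interior estimates in $B_\e$ give $|\varphi|\le C\delta r^2\e^{\alpha-2}$ for $r\le\e/2$. For $r\ge\e/2$ we have $|\varphi|\le C\delta r^\alpha$. As $U_a-a\asymp r^2(\e+r)^{\alpha-2}$, the lower bound in (i) holds for small $\delta$, also when $a=0$.

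It remains to check \eqref{stat} at the origin when $a=0$. Here $\nabla\varphi=O(r^{\nu-1})$ and $T=O(r^{2\alpha-2})$. The integral in \eqref{force} vanishes for $U_0$, so it is $O(r^{\alpha+\nu-1})=o(1)$ for $W$. Integrating by parts outside $B_r$ and letting $r\to0$, we obtain \eqref{stat}.

(ii) We have $u-U_a=O(r^\nu)$, by Taylor's formula if $a>0$ and by Lemma \ref{Lasym} if $a=0$. So $u-W$ is $O(r^\nu)$ and solves \eqref{lin} with zero data and $|q|\le C\delta r^{-2}$. By Lemma \ref{Llin} it vanishes.

(iii) and (iv). The implicit function theorem in the norm $\|\cdot\|_*$ gives the smoothness, and Lemma \ref{Llin} identifies $D_gW$. For $a>0$ we have $\p_aW=Z_a+\p_a\varphi$, where $\p_a\varphi=O(r^\nu)$, $\Pi\p_a\varphi=0$ on $\p B$, and
$$
|L_W\p_a\varphi|=|(V_a-pW^{-p-1})Z_a|\le Cr^\nu(\e+r)^{-2-\alpha}\le Cr^{-2}w_{\nu-\alpha}.
$$
Lemma \ref{Llin} with $\mu=\nu-\alpha$ gives the uniform bound
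\begin{equation}\label{da}
|\p_aW-Z_a|\le Cr^{\nu-\alpha}.
\end{equation}
Thus $W$ is Lipschitz in $(a,g)$ with values in $C(\bar B)$ for $a>0$. Its limit as $a\to0$ is $W(0,g)$, by uniqueness of the fixed point. Elliptic estimates give continuity in $H^2(\mathcal A)$. Since $L_{W(0,g)}r^{i\omega}=O(r^{\nu-\alpha-2})$, Lemma \ref{Llin} also provides $\calZ$.

Now let $(a_n,g_n)\to(0,g)$ and $\|\dot g_n\|\le1$. Let $\eta_n$ be either of the differences
$$
\big(D_gW(a_n,g_n)-D_gW(0,g)\big)\dot g_n,\qquad \p_aW(a_n,g_n)-\RE\big(a_n^{-i\sqrt p}\calZ\big).
$$
In both cases $\Pi\eta_n=0$ on $\p B$, and $L_{W(0,g)}\eta_n\to0$ locally uniformly in $\bar B\setminus\{0\}$. In the first case $|\eta_n|\le Cr^\nu$. In the second, $|\eta_n|\le Cr^{\nu-\alpha}+Ca_nr^{-\alpha}$ by \eqref{da} and Lemma \ref{Lrad}~(ii). So a subsequence converges in $H^2_{loc}(\bar B\setminus\{0\})$ to a solution of the homogeneous problem which is $O(r^{\nu-\alpha})$. The limit vanishes by Lemma \ref{Llin}, and this completes the proof.
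\end{proof}

\section{Bifurcation diagram}

Let $(\lambda,u)\in\calK(\Omega)$ with $\lambda>0$. Let $\Sigma$ be the zero set of $u$, let $m$ be its cardinality, and put $L=\Delta+p\lambda u^{-p-1}$. We denote by $\calJ(u)$ the space of all $\phi\in H^2_{loc}(\bar\Omega\setminus\Sigma)$ such that
\begin{itemize}
\item $L\phi=0$ in $\Omega\setminus\Sigma$, and $\phi$ is constant on $\p\Omega$;
\item for each $\xi\in\Sigma$ there is $e\in\R^2$ with $\phi+e\cdot\nabla u=O(|x-\xi|^\nu)$.
\end{itemize}
We call the solution \emph{nondegenerate} if $\dim\calJ(u)=1-m$. This forces $m\le1$.

In this section we multiply $u$ by $b=\lambda^{-1/(p+1)}$. This does not change $L$, and it turns \eqref{P} into $\Delta u=u^{-p}$ in $\Omega$, $u=b$ on $\p\Omega$. Fix a solution $(\bar b,\bu)$ with zeros $\bar\xi_1,\dots,\bar\xi_m$, where $m\ge0$. We shall describe all nearby solutions on nearby domains $\Omega_k$.

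For such a solution $u$, let $\xi_j$ be a minimum point of $u$ in a fixed small disc around $\bar\xi_j$. Put $u_j(x)=\rho^{-\alpha}u(\xi_j+\rho x)$ and $a_j=u_j(0)$. By Lemma \ref{Lholder} and Corollary \ref{Cprof}, we can fix $\rho>0$ so small that $u_j/U_{a_j}$ is as close to $1$ in $B_2$ as we wish, for all $u$ sufficiently near $\bu$. Interior estimates and Proposition \ref{Ploc}~(ii) then give
\begin{equation}\label{inner}
u_j=W(a_j,\Pi u_j)\ \textrm{ in }B,\qquad\|\Pi u_j\|<\delta/2 .
\end{equation}
We also require the discs $B_{4\rho}(\bar\xi_j)$ to be disjoint and contained in $\Omega$. Choose $\chi_j\in C_c^\infty(B_{3\rho}(\bar\xi_j))$ equal to $1$ on $B_{2\rho}(\bar\xi_j)$, and set
$$
\Psi=\mathrm{id}+\Big(1-\sum_j\chi_j\Big)k+\sum_j\chi_j\,(\xi_j-\bar\xi_j),\qquad D=\Omega\setminus\bigcup_j\bar B_\rho(\bar\xi_j).
$$
Then $\Psi$ maps $\Omega$ onto $\Omega_k$ and is a translation on each $B_{2\rho}(\bar\xi_j)$. Let $\Delta_\Psi$ be the pull-back of the Laplacian by $\Psi$. For $v\in H^2(D)$ put $v_j(x)=\rho^{-\alpha}v(\bar\xi_j+\rho x)$. For a function $h$ defined on one side of $\p B$ put $\calC h=((1-\Pi)h,\p_rh)|_{\p B}$. We define
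$$
G(v,\xi,b,a,k)=\Big(\Delta_\Psi v-v^{-p},\ \ v|_{\p\Omega}-b,\ \ \big(\calC v_j-\calC W(a_j,\Pi v_j)\big)_{j=1}^m\Big)
$$
in a small neighborhood of the base point $(\bu|_D,\bar\xi,\bar b,0,0)$, with $a_j\ge0$. Its values lie in
$$
\mathcal Y=L^2(D)\times H^{3/2}(\p\Omega)\times\big(\R^3\times H^{1/2}(\p B)\big)^m .
$$

By \eqref{inner}, each solution near $\bu$ gives a zero of $G$ with $v=u\circ\Psi$, and elliptic estimates show that this zero is near the base point. Conversely, at a zero of $G$ the Cauchy data of $v_j$ and $W(a_j,\Pi v_j)$ agree on $\p B$, so these functions glue to a solution on $\Omega_k$. By Proposition \ref{Ploc}~(i), $\xi_j$ is its only minimum point in $B_\rho(\xi_j)$. Hence the zeros of $G$ correspond homeomorphically to the solutions near $\bu$. The rupture points are the $\xi_j$ with $a_j=0$.

By Proposition \ref{Ploc}~(iii), $G$ and its derivative with respect to $(v,\xi,b,k)$ are continuous in all the variables. For $S\subset\{1,\dots,m\}$, the restriction $G_S$ of $G$ to the set where $a_j=0$ exactly for $j\in S$ is smooth. Let $A_S$ be its derivative with respect to $(v,\xi,b,(a_j)_{j\notin S})$.

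\begin{lemma}\label{Lfred}
At a zero of $G_S$ near the base point, corresponding to a solution $u$, the operator $A_S$ is Fredholm of index $1-|S|$, and its kernel is isomorphic to $\calJ(u)$. In particular, $u$ is nondegenerate if and only if $A_S$ is onto.
\end{lemma}

\begin{proof}
Let $H\dot v_j$ be the harmonic extension of $\dot v_j|_{\p B}$ to $B$. The difference $D_gW\Pi\dot v_j-H\dot v_j$ has a trace of finite rank on $\p B$. Near $\p B$, this difference and its Laplacian depend compactly in $L^2$ on $\dot v$. So it depends compactly on $\dot v$ in $H^2$ near $\p B$. Thus, at the base point, $D_vG$ is a compact perturbation of
$$
\dot v\mapsto\Big(\Delta\dot v,\ \dot v|_{\p\Omega},\ \big(0,\p_r(\dot v_j-H\dot v_j)\big)_j\Big).
$$
Apart from the $3m$ zero components, this is the Dirichlet problem for the Laplacian in $\Omega$ with prescribed jumps of the normal derivative across the circles, which is uniquely solvable. Hence $D_vG$ has index $-3m$ at the base point, and also nearby. The other variables add $2m+1+(m-|S|)$ to the index.

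To a variation $(\dot v,\dot\xi,\dot b,\dot a)$, with $\dot a_j=0$ for $j\in S$, we associate the function $\phi$ given by
\begin{equation}\label{phi}
\begin{aligned}
\phi\circ\Psi&=\dot v-\dot\Psi\cdot(\nabla u)\circ\Psi&&\textrm{in }D,\\
(\phi+\dot\xi_j\cdot\nabla u)(\xi_j+\rho x)&=\rho^\alpha\big(\dot a_j\,\p_aW+D_gW\,\Pi\dot v_j\big)(x)&&\textrm{in }B,
\end{aligned}
\end{equation}
where $\dot\Psi=\sum\chi_j\dot\xi_j$. By the chain rule, the first component of the derivative of $G$ is $(L\phi)\circ\Psi$. So the variation lies in $\ker A_S$ exactly when $L\phi=0$ in $\Psi(D)$, $\phi=\dot b$ on the boundary, and the Cauchy data of $\phi$ match across the circles. In that case $\phi\in\calJ(u)$.

Conversely, let $\phi\in\calJ(u)$. For $j\in S$, \eqref{phi} forces $\dot\xi_j$ to be the vector $e$ in the definition of $\calJ(u)$, which is unique. For $j\notin S$, it forces $\rho^\alpha\dot a_j=\phi(\xi_j)$ and $D^2u(\xi_j)\dot\xi_j=-\nabla\phi(\xi_j)$. The Hessian is invertible by Proposition \ref{Ploc}~(i). The first line of \eqref{phi} now defines $\dot v$. The second line holds by the uniqueness in Proposition \ref{Ploc}~(iii), because the difference of its two sides is $O(r^\nu)$, solves $L_W\eta=0$, and has $\Pi\eta=0$ on $\p B$.
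\end{proof}

\begin{lemma}\label{Lsurj}
If $\Omega$ is smooth, there is a finite-dimensional space $\mathcal H$ of smooth vector fields such that the derivative of $G$ with respect to $(v,\xi,b)$ and $k\in\mathcal H$ is onto at the base point.
\end{lemma}

\begin{proof}
The range of $D_vG$ is closed and has finite codimension. So it suffices to show that a functional $(\psi,\psi_0,(\psi_j))\in\mathcal Y^*$ vanishes if it annihilates the images of all $\dot v$ and all smooth $\dot k$.

Take $\dot k$ vanishing on the discs $B_{3\rho}(\bar\xi_j)$, and $\dot v=\dot k\cdot\nabla\bu$. The image of this pair is $(0,\dot k\cdot\nabla\bu|_{\p\Omega},0)$. Since $\p_n\bu>0$ on $\p\Omega$ by Hopf's lemma, we get $\psi_0=0$. Then $\int_D\psi L\dot v=0$ for every $\dot v\in H^2(D)$ vanishing near the circles, whatever its values near $\p\Omega$. Hence the extension of $\psi$ by zero solves $L\psi=0$ across $\p\Omega$, the potential being extended as a bounded function. By unique continuation, $\psi=0$ in the connected set $D$. Finally, we can prescribe $\calC\dot v_j$ arbitrarily while keeping $\Pi\dot v_j=0$ on $\p B$. Thus every $\psi_j$ vanishes.
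\end{proof}

\begin{proposition}\label{Pspiral}
The regular solutions spiral into every nondegenerate rupture solution.
\end{proposition}

\begin{proof}
Take the given solution as $(\bar b,\bu)$, so that $m=1$, and let $k=0$. By Lemma \ref{Lfred}, the derivative $A_0$ of $G$ with respect to $z=(v,\xi,b)$ is invertible at the base point. By the implicit function theorem with the continuous parameter $a$, the nearby zeros of $G$ form a continuous arc $z(a)$, $0\le a<a_0$. It is smooth for $a>0$, and $z'(a)=(D_zG)^{-1}(0,0,\calC\p_aW)$.

Let $\calZ$ be given by Proposition \ref{Ploc}~(iv), and let $(\dot v,\dot\xi,\beta)=A_0^{-1}(0,0,\calC\calZ)$, a complex vector. Then
\begin{equation}\label{bprime}
b'(a)=\RE\big(\beta a^{-i\sqrt p}\big)+o(1)\quad\textrm{as}\ a\to0 .
\end{equation}

We claim that $\beta\neq0$. Define $\phi$ by \eqref{phi}, with $\calZ$ in place of $\dot a_1\p_aW$. Then $L\phi=0$ in $\Omega\setminus\{\bar\xi\}$ and $\phi=\beta$ on $\p\Omega$. In polar coordinates at $\bar\xi$,
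$$
\phi=c_2r^{i\omega}-\dot\xi\cdot\nabla\bu+O(r^{\nu-\alpha}),\qquad \nabla\bu=\nabla U_0+O(r^{\nu-1}),\qquad c_2\ne0 .
$$
By elliptic estimates these expansions may be differentiated. Let $\phi^*$ be the complex conjugate of $\phi$. The field $\phi^*\nabla\phi-\phi\nabla\phi^*$ is divergence free, and we compute its flux through $\p B_r(\bar\xi)$.

The term $c_2r^{i\omega}$, paired with itself, contributes $4\pi i\omega|c_2|^2$. The term $\dot\xi\cdot\nabla\bu$, paired with itself, contributes nothing. Indeed, any solution of $\Delta u=\lambda u^{-p}$ satisfies, where it is positive,
\begin{equation}\label{conj}
u_{x_1}\nabla u_{x_2}-u_{x_2}\nabla u_{x_1}=(P_{x_2},-P_{x_1}),\qquad P:=\frac{|\nabla u|^2}2+\frac{\lambda u^{1-p}}{p-1},
\end{equation}
and this field has no flux through closed curves. The pairing of $r^{i\omega}$ with $\nabla U_0$ vanishes by parity, and all remaining terms are $O(r^{\nu-1})$. So the flux through $\p\Omega$ equals $4\pi i\omega|c_2|^2\ne0$. This is impossible if $\beta=0$, and the claim follows.

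In the variables of \eqref{P} we have $\lambda=b^{-p-1}$ and $\tau=\min u=\rho^\alpha a/b(a)$. Since $b'$ is bounded, $d\tau/da\to\rho^\alpha/\bar b$. Hence $\tau$ is a parameter on the arc, and \eqref{bprime} gives \eqref{spiral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THA}]
Let $\mathcal O$ be the set of all $\Omega\in\calD$ for which every solution with $\lambda>0$ is nondegenerate. Solutions near $(0,1)$ are nondegenerate, uniformly in nearby domains, because the Dirichlet problem for $L$ is then uniquely solvable. By Proposition \ref{Pcomp}, the other solutions on $\Omega_k$, with $k$ small, are covered by finitely many of the maps $G$, based at solutions on $\Omega$. The neighborhoods on which these maps are considered may be taken as small as we like.

\underline{Step 1}: $\mathcal O$ is open. If $\Omega\in\mathcal O$, then $D_{(v,\xi,b)}G$ is onto at every base point by Lemma \ref{Lfred}. By continuity it is onto nearby. So all the operators $A_S$ are onto, and $\Omega_k\in\mathcal O$ for small $k$.

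\underline{Step 2}: $\mathcal O$ is dense. Smooth domains are dense in $\calD$, so let $\Omega$ be smooth. We choose the neighborhoods so that the surjectivity in Lemma \ref{Lsurj} holds throughout them, and we let $\mathcal H$ be the sum of the finitely many spaces given by that lemma. Restricted to $k\in\mathcal H$, each $G_S$ is a smooth map between open subsets of separable Hilbert spaces. Its full derivative is onto, and its partial derivative $A_S$ is Fredholm. The transversality theorem (see \cite{H05,ST79}) states that in this situation, for a residual set of parameters $k$, the operator $A_S$ is onto at every zero of $G_S(\,\cdot\,,k)$. There are finitely many maps $G_S$. By Lemma \ref{Lfred}, we have $\Omega_k\in\mathcal O$ for some arbitrarily small $k$.

\underline{Step 3}: the diagram. Let $\Omega\in\mathcal O$. Every rupture solution has exactly one zero, and (iii) follows from Proposition \ref{Pspiral}. Near a regular solution with $\lambda>0$, the set $\calK(\Omega)$ is an open arc, by the implicit function theorem. Near $(0,1)$ and near a rupture solution, it is a half-open arc. Since $\calK(\Omega)$ is compact, we obtain (ii). A compact one-dimensional manifold has a finite and even number of boundary points, and one of them is $(0,1)$. This proves (i).

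By Remark \ref{R1}, there are infinitely many regular solutions for $\lambda=\bar\lambda_i$. Suppose that there are infinitely many for some other value of $\lambda$. They accumulate at a regular solution. Since the nonlinearity is analytic, the components of the set of regular solutions are analytic curves, so $\lambda$ is constant on one of them. As $\lambda$ is not constant near any boundary point of $\calK(\Omega)$, this component is a closed curve. Its tangent vector $\phi$ vanishes on $\p\Omega$ and spans $\calJ(u)$. Thus no solution of $L\psi=0$ equals $1$ on $\p\Omega$, and the Fredholm alternative gives $\int_{\p\Omega}\p_n\phi\ne0$. So the function $\int_{\p\Omega}\p_nu$ has no critical point on a closed curve, which is absurd. This proves (iv).
\end{proof}

\section{Proof of Theorem \ref{THB}}

Let $\Omega$ be as in Theorem \ref{THB}. We return to the normalization \eqref{P}, with $\lambda>0$, and write
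$$
Q(\phi)=\int_\Omega\big(|\nabla\phi|^2-p\lambda u^{-p-1}\phi^2\big),\qquad u_{x_1}+iu_{x_2}=\sigma e^{i\Theta},\quad\sigma=|\nabla u| .
$$
Even and odd refer to the map $x\mapsto-x$. We call a solution \emph{simple} if it is even, if $u$, $\nabla u$ and $\nabla\Theta$ do not vanish in $\bar\Omega\setminus\{0\}$, and if either $u(0)=0$ or $D^2u(0)>0$.

\begin{lemma}\label{Lsimple}
Let $u$ be simple, and let $w$ solve $Lw=0$ in $\{u>0\}$ and be smooth up to $\p\Omega$. Assume that $w|_{\p\Omega}$ is even and nonnegative. Assume also that $w(0)=0$ if $u$ is regular, and that $w+e\cdot\nabla u=O(r^\nu)$ for some $e\in\R^2$ if $u(0)=0$. Then $w\equiv0$.

Moreover, if $u$ is regular, then $Q(\phi)>0$ for every odd $\phi\in H^1_0(\Omega)\setminus\{0\}$.
\end{lemma}

\begin{proof}
\underline{Step 1}: new coordinates. By \eqref{conj}, $\sigma^2\nabla\Theta=(P_{x_2},-P_{x_1})$. (The resulting equation $\Div(\sigma^2\nabla\Theta)=0$ is familiar for steady planar flows, see \cite{HN17}.) So $P$ has no critical point in $\bar\Omega\setminus\{0\}$, and $\Theta$ is constant along the gradient lines of $P$.

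On $\p\Omega$ we have $\p_nP=-\kappa\sigma^2<0$, where $\kappa$ is the curvature, and $\Theta$ maps $\p\Omega$ diffeomorphically onto the circle. Near the origin, $\nabla P=-\det D^2u(0)\,x+O(r^2)$ if $u$ is regular. If $u(0)=0$, then $P\sim cr^{2\alpha-2}$, and this may be differentiated. In both cases the level curves of $P$ near $0$ are close to circles, and every gradient line runs from $\p\Omega$ to $0$. Therefore $(P,\Theta)$ is a diffeomorphism of $\bar\Omega\setminus\{0\}$ onto a region
$$
\{P_b(\Theta)\le P<P(0)\}\subset\R\times S^1,
$$
where $P(0)=\infty$ in the rupture case. The map $x\mapsto-x$ becomes $\Theta\mapsto\Theta+\pi$.

From $L(\sigma e^{i\Theta})=0$ we get $L\sigma=\sigma|\nabla\Theta|^2$. Also $dP\,d\Theta=\sigma^2|\nabla\Theta|^2dx$. For $h=w/\sigma$ the equation $Lw=0$ therefore becomes
\begin{equation}\label{hod}
(\sigma^4h_P)_P+h_{\Theta\Theta}+h=0 .
\end{equation}
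In the same way, $Q(\sigma h)=\iint(\sigma^4h_P^2+h_\Theta^2-h^2)\,dP\,d\Theta$ for every $h\in C_c^\infty(\Omega\setminus\{0\})$. Wirtinger's inequality states that
\begin{equation}\label{wirt}
\int_0^{2\pi}h_\Theta^2\,d\Theta\ge\int_0^{2\pi}h^2\,d\Theta
\end{equation}
if $h$ has mean zero, and also if $h$ is $\pi$-periodic and has a zero.

We shall integrate \eqref{hod} by parts over $\{P<P_1\}$ and let $P_1\to P(0)$. The boundary term on $\{P=P_1\}$ is at most $\int\sigma^2|h||\p_nh|\,ds$, and it tends to zero. In the regular case this holds because $\sigma\asymp r$, $h=O(1)$ and $\nabla h=O(1/r)$. In the rupture case, $h=-e\cdot(\cos\Theta,\sin\Theta)+O(r^{\nu+1-\alpha})$ and $\p_n\Theta=0$ on the level curve, so the term is $O(r^{\nu+\alpha-1})$.

The odd and even parts of $w$ both satisfy the hypotheses, and we treat them separately.

\underline{Step 2}: $w$ is odd. Then $h$ vanishes on $\p\Omega$. Extended by zero to $P<P_b(\Theta)$, it has mean zero on every circle $P=\mathrm{const}$. Multiplying \eqref{hod} by $h$ and using \eqref{wirt}, we get $\iint\sigma^4h_P^2=0$. Hence $h\equiv0$.

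If $u$ is regular, \eqref{wirt} also gives $Q\ge0$ on the odd functions of $C_c^\infty(\Omega\setminus\{0\})$, which are dense among the odd functions of $H^1_0(\Omega)$. An odd function with $Q(\phi)=0$ is a minimizer, so it solves $L\phi=0$ and vanishes by what we have just shown. This proves the last statement of the lemma.

\underline{Step 3}: $w$ is even. Suppose that $w\not\equiv0$. We claim that $w$ changes sign on every small closed curve around $0$. In the regular case, the first term of the Taylor expansion of $w$ is a nonconstant harmonic polynomial. In the rupture case we have $e=0$, so $w=O(r^\nu)$, and with $t=\log r$,
$$
w_{tt}+w_{\theta\theta}+\omega^2w=O(e^{(\nu-\alpha)t})\,w .
$$
We argue in the standard way \cite{AN63}. By the Fourier transform, for large half-integers $\mu$ and rapidly decaying $f$,
$$
\mu\|e^{-\mu t}f\|_{L^2}\le C\|e^{-\mu t}(f_{tt}+f_{\theta\theta}+\omega^2f)\|_{L^2}.
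$$
This Carleman inequality shows that $w$ does not decay faster than every exponential. Solving for the Fourier coefficients improves any decay rate by $\nu-\alpha$ until an exponent $\gamma_j$ with a nonzero coefficient is reached. Thus $w=r^{\gamma_j}(c\cos(j\theta+\vartheta)+o(1))$ with $j\ge2$ and $c\ne0$. The claim follows in both cases.

Suppose that $h$ does not change sign on some complete circle $\{P=P_0\}$, where $P_0\ge\max P_b$. By the claim there is a largest such $P_0$, and we may assume that $h\ge0$ on this circle. Let $\tilde h$ be the negative part of $h$ in $\{P>P_0\}$, extended by zero. If there is no such circle, let $\tilde h$ be the negative part of $h$ in the whole region, extended by zero; recall that $h\ge0$ on $\p\Omega$. In both cases $\tilde h$ is continuous and $\pi$-periodic, and it has a zero on every circle. Multiplying \eqref{hod} by $\tilde h$ and using \eqref{wirt}, we get $\tilde h_P=0$, hence $\tilde h\equiv0$. This contradicts the claim.
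\end{proof}

Let $\mathcal G$ be the set of even regular solutions with $\lambda>0$ for which $Q\ge0$ on odd functions. Step 1 of the next proof is the argument of Cabr\'e and Chanillo \cite{CC98}, with stability replaced by stability in the odd class.

\begin{lemma}\label{Lodd}
Every solution with $\lambda>0$ in the closure of $\mathcal G$ is simple.
\end{lemma}

\begin{proof}
\underline{Step 1}: $u$ is regular, so that $u\in\mathcal G$. For a unit vector $e$, the odd function $u_e=e\cdot\nabla u$ solves $Lu_e=0$. On $\p\Omega$ it has exactly two zeros, both simple.

Suppose that $u_e$ vanishes on the whole boundary of one of its nodal domains $N$. Then $\phi=u_e\mathbf 1_{N\cup(-N)}$ is an odd function in $H^1_0(\Omega)$ with $Q(\phi)=0$. So it is a minimizer and solves $L\phi=0$. But $\phi$ vanishes near the points of $\p\Omega$ where $u_e\ne0$, and this contradicts unique continuation. Hence $u_e$ has exactly two nodal domains.

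At a common zero of $u_e$ and $\nabla u_e$ there would be at least four sectors of alternating sign, which is impossible by the Jordan curve theorem. Thus $\nabla u_e\ne0$ on $\{u_e=0\}$, for every $e$. Choosing $e\perp\nabla u(x)$, we see that $\nabla\Theta\neq0$ wherever $\nabla u\ne0$. We also see that all critical points of $u$ are nondegenerate.

The set $\{u_e=0\}$ is a single smooth arc, which depends continuously on $e$ and contains all the critical points. As $e$ turns into $-e$, their order along the arc is preserved, while the arc returns to itself with its ends exchanged. So there is only one critical point. It is the minimum of $u$, and it lies at the origin because $u$ is even.

\underline{Step 2}: $u$ is a rupture solution, the limit of $u_n\in\mathcal G$. Each zero of $u$ is a limit of local minima of $u_n$, so $u$ vanishes only at the origin. By Theorem \ref{THC}~(i) and elliptic estimates, $u_e$ has one positive and one negative sector near the origin.

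Suppose that $u_e$ vanishes on $\p N\setminus\{0\}$ for a nodal domain $N$, and define $\phi$ as above. In a small punctured disc $B_{2s}\setminus\{0\}$ we have $\phi=cu_e$, with $c=0$ or $c=1$. Take an even $\chi\in C_c^\infty(B_{2s})$ equal to $1$ on $B_s$, and put
$$
\phi_n=\phi+c\chi\,(e\cdot\nabla u_n-u_e)\in H^1_0(\Omega).
$$
In $B_s$ the function $\phi_n=c\,e\cdot\nabla u_n$ solves the linearized equation at $u_n$. Denoting by $Q_n$ the quadratic form of $u_n$ and integrating by parts, we obtain
$$
Q_n(\phi_n)\to\int_{\Omega\setminus B_s}\big(|\nabla\phi|^2-p\lambda u^{-p-1}\phi^2\big)+\int_{\p B_s}\phi\,\phi_r=0 .
$$
For odd $\eta\in C_c^\infty(\Omega\setminus\{0\})$, the inequality $Q_n(\phi_n+\eta)\ge0$ thus gives $2Q(\phi,\eta)+Q(\eta)\ge0$. By scaling $\eta$ we get $L\phi=0$ in $\Omega\setminus\{0\}$, and this contradicts unique continuation.

As in Step 1, it follows that $\nabla\Theta\ne0$ wherever $\nabla u\neq0$, and that the critical points of $u$ in $\Omega\setminus\{0\}$ are nondegenerate. Such a point would persist for $u_n$, so there is none.
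\end{proof}

\begin{proof}[Proof of Theorem \ref{THB}]
For small $\lambda>0$ the solution is unique, hence even, and $Q\geq0$. So it belongs to $\mathcal G$. Clearly $\mathcal G$ is closed in the set of regular solutions with $\lambda>0$.

Let $(\lambda,u)\in\mathcal G$. By Lemma \ref{Lodd}, $u$ is simple. Suppose that
$$
L\dot u=\dot\lambda u^{-p}\ \textrm{ in }\Omega,\qquad \dot u=0\ \textrm{ on }\p\Omega,\qquad\dot u(0)=0,
$$
where we may take $\dot\lambda\ge0$. Since $L(x\cdot\nabla u)=2\lambda u^{-p}$, the function $w=\frac{\dot\lambda}{2\lambda}\,x\cdot\nabla u-\dot u$ satisfies the hypotheses of Lemma \ref{Lsimple}. Hence $w=0$. As $x\cdot\nabla u>0$ on $\p\Omega$,we get $\dot\lambda=0$ and then $\dot u=0$. The map $(\lambda,u)\mapsto(\Delta u-\lambda u^{-p},u(0))$ is Fredholm of index zero, so it is a local diffeomorphism. Thus the solutions near $(\lambda,u)$ form a smooth curve parametrized by $\tau=u(0)$. They are even by local uniqueness, and they belong to $\mathcal G$ by the last statement of Lemma \ref{Lsimple}.

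It follows from this and Proposition \ref{Pcomp} that the branch issuing from $(0,1)$ extends to a curve $(\lambda(\tau),u_\tau)\in\mathcal G$, $0<\tau<1$, with $u_\tau(0)=\min u_\tau=\tau$. Together with $(0,1)$, it is a component of the set of regular solutions. As $\tau\to0$ it accumulates at a rupture solution $(\bar\lambda,\bu)$ with $\bar\lambda>0$. By Lemma \ref{Lodd}, $\bu$ is simple, so it vanishes only at the origin. By Lemma \ref{Lsimple}, $\calJ(\bu)=\{0\}$, that is, $\bu$ is nondegenerate. Proposition \ref{Pspiral} shows that the regular solutions near $(\bar\lambda,\bu)$ form a single arc, parametrized by their minimum and satisfying \eqref{spiral}. This arc meets our curve, so it is the end of our curve. The proof is complete.
\end{proof}

\end{document}
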